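# Branching multiplicities under translation: an exact formula for orthogonal pairs, and quasi-polynomiality for all reductive pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi proved that branching multiplicities for real forms of $(O(n+1),O(n))$ are constant between "fences" when the representation of the larger group is translated through nonsingular infinitesimal characters. We prove an exact identity relating translation on the two groups. It holds at all infinitesimal characters, for all Ext groups, and for all orthogonal Bessel models. It implies stability in both variables, walls included. We then treat arbitrary real reductive pairs and show that multiplicities along coherent families are always piecewise quasi-polynomial, with finitely many pieces. For every reductive spherical pair they are piecewise constant, on a partition independent of the real form and of the representation.

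## 1. Results

Bold letters denote complex algebraic groups, and Gothic letters complex Lie algebras. A *real form* of $\mathbf G$ is a real reductive group $G$ with a homomorphism $G\to\mathbf G$ that has finite kernel and identifies $\operatorname{Lie}(G)_{\mathbb C}$ with $\mathfrak g$. Real forms of pairs are defined in the same way. We write $\mathcal M(G)$ for the category of Casselman–Wallach representations. Dimensions lie in $\mathbb N\cup\{\infty\}$, with $0\cdot\infty=0$.

Let $H\subset G$ be reductive, with maximal compact subgroup $K$. For $\Pi\in\mathcal M(G)$ and $\pi\in\mathcal M(H)$, let $V(\Pi,\pi)$ be the $(\mathfrak g\oplus\mathfrak h,K)$-module of $K$-finite continuous linear maps $\Pi\to\pi$. With $\mathfrak h$ acting diagonally, put
$$\operatorname{Ext}^i(\Pi,\pi)=H^i(\mathfrak h,K;V(\Pi,\pi)),\qquad m^i(\Pi,\pi)=\dim\operatorname{Ext}^i(\Pi,\pi).$$
Thus $m^0(\Pi,\pi)=\dim\operatorname{Hom}_H(\Pi,\pi)$ is the branching multiplicity.

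### 1.1. Previous results

For weights $\lambda,\nu$, the *signature* $\operatorname{sgn}(\lambda,\nu)$ records the signs of those numbers $\lambda_i\pm\nu_j$ that lie in $\frac12+\mathbb Z$.

Kobayashi [K1, Theorem 3.1] considers a real form of $(O(n+1,\mathbb C),O(n,\mathbb C))$ and a fixed $\pi$ with infinitesimal character $\nu$. He takes a reduced coherent family $\Pi_\lambda$, indexed by nonsingular weights, whose base point $\xi$ satisfies $\xi_i\pm\nu_j\ne\pm\frac12$. He proves that $m^0(\Pi_\lambda,\pi)$ is constant where $\operatorname{sgn}(\lambda,\nu)=\operatorname{sgn}(\xi,\nu)$. For a step onto a wall he obtains an inequality [K1, Proposition 3.6].

The general linear analogue is due to Harris, Kobayashi and Speh [HKS, KS]. Both representations are translated in [HKS] for certain discrete series, and in [K2] for $\mathfrak{sl}_2$. All these results concern $\operatorname{Hom}$ for pairs with bounded multiplicities.

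For general pairs there are criteria for finiteness and boundedness [KO]. Quasi-polynomiality is known for compact groups [MS], and stability is known for certain discretely decomposable restrictions [Ki1]. I know of no earlier description of the dependence on parameters for general noncompact pairs.

### 1.2. Orthogonal pairs

Let $N=n+2d+1$ with $n\ge1$ and $d\ge0$. Write $F=\mathbb C^N$ as an orthogonal sum $(I\oplus I^*)\oplus\mathbb Ce\oplus F'$, where $F'=\mathbb C^n$ and $I,I^*$ are isotropic of dimension $d$. Choose a basis $v_1,\dots,v_d$ of $I$ and put $v_{d+1}=e$. Let $\mathfrak n\subset\mathfrak o(N)$ be the nilradical of the stabilizer of the resulting full flag of $I$.

The Bessel subalgebra and its character are
$$\mathfrak s=\mathfrak o(n)\ltimes\mathfrak n,\qquad \psi(Z)=\sum_{j=1}^d c_jZ_{j,j+1}\quad(c_j\neq0),$$
where $Z_{j,j+1}$ is the coefficient of $v_j$ in $Zv_{j+1}$. Embed $\mathfrak s$ in $\mathfrak o(N)\oplus\mathfrak o(n)$ by inclusion and projection. For a real form $(G,H)$ of $(O(N,\mathbb C),O(n,\mathbb C))$, Theorems A and B use
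$$\operatorname{Ext}^i(\Pi,\pi)=H^i(\mathfrak s,K;V(\Pi,\pi)\otimes\mathbb C_\psi).$$
For $d=0$, the case of [K1], this is the previous definition. In general, when $\mathfrak n$ is defined over $\mathbb R$, degree zero gives the space of Bessel functionals.

As in [K1], infinitesimal characters here are characters of $Z_N=U(\mathfrak o(N))^{O(N)}$. They are parametrized by $\mathbb C^r/W$, where $r=\lfloor N/2\rfloor$ and $W$ is the group of all signed permutations. A weight is *nonsingular* if its stabilizer in $W$ is trivial.

In an orthonormal basis put $X_{ij}=E_{ij}-E_{ji}$. The Casimir element $c=-\sum_{i<j}X_{ij}^2$ has eigenvalue $|\lambda|^2-|\rho|^2$, where $|\lambda|^2=\sum\lambda_i^2$. If $M$ has generalized infinitesimal character $\lambda$, let $\Theta_aM$ be the generalized $a$-eigenspace in $M\otimes F$ of
$$x=\tfrac12(\Delta c-c\otimes1)=\tfrac{N-1}2-\sum_{i<j}X_{ij}\otimes X_{ij}.$$
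By Kostant's theorem [Ko1], the infinitesimal characters in $M\otimes F$ have the form $\lambda+\tau$ with $\tau$ a weight of $F$. So the eigenvalues of $x$ are roots of
$$p_\lambda(u)=\prod_\tau\Big(u-\tfrac12\big(|\lambda+\tau|^2-|\lambda|^2\big)\Big)=u^{N-2r}\prod_{i=1}^r\big((u-\tfrac12)^2-\lambda_i^2\big).$$
Let $\kappa_\lambda(a)$ be the order of vanishing of $p_\lambda$ at $a$.

Two weights $\tau$ give the same root exactly when the corresponding $\lambda+\tau$ are $W$-conjugate. Hence, for $\varepsilon=\pm1$, the functor $\Theta_{\varepsilon\lambda_i+1/2}$ is the translation functor from $\lambda$ to $\lambda+\varepsilon e_i$ used in [K1]. Primes denote the corresponding objects for $\mathfrak o(n)$ and $F'$.

**Theorem A.** *Let $\Pi,\pi$ have arbitrary generalized infinitesimal characters $\lambda,\nu$. Let $a+b=\frac12$, $k=\kappa_\lambda(a)$ and $l=\kappa'_\nu(b)$. Then for every $i$,*
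$$m^i(\Theta_a\Pi,\pi)+l\,m^i(\Pi,\pi)=m^i(\Pi,\Theta'_b\pi)+k\,m^i(\Pi,\pi).$$
*If $l=0$, there is a natural isomorphism $\operatorname{Ext}^i(\Theta_a\Pi,\pi)\cong\operatorname{Ext}^i(\Pi,\pi)^{\oplus k}$. If $k=0$, there is a natural isomorphism $\operatorname{Ext}^i(\Pi,\Theta'_b\pi)\cong\operatorname{Ext}^i(\Pi,\pi)^{\oplus l}$.*

This covers steps onto walls, out of walls, and across fences.

For nonsingular $\xi$, define the closed chamber
$$C(\xi)=\{\lambda\in\xi+\mathbb Z^r:\ \langle\lambda,\alpha^\vee\rangle\ge0\text{ whenever }\langle\xi,\alpha^\vee\rangle\in\mathbb Z_{>0}\},\tag{1}$$
where $\alpha^\vee$ runs over $\pm e_i\pm e_j$ and $\pm2e_i$. A representation $\Pi$ with generalized infinitesimal character $\xi$ has translates $\Pi_\lambda$ for all $\lambda\in C(\xi)$. They are constructed in §5, where we also show that every reduced coherent family of [K1] is the nonsingular part of such a family. For singular $\xi$, put $C(\xi)=\{\xi\}$ and $\Pi_\xi=\Pi$.

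**Theorem B.** *Let $\Pi,\pi$ have generalized infinitesimal characters $\xi,\eta$. If $(\lambda,\nu)\in C(\xi)\times C(\eta)$ and $\operatorname{sgn}(\lambda,\nu)=\operatorname{sgn}(\xi,\eta)$, then*
$$\operatorname{Ext}^i(\Pi_\lambda,\pi_\nu)\cong\operatorname{Ext}^i(\Pi,\pi)\quad\text{for all }i.$$
*If $\xi$ and $\eta$ are nonsingular, then $m^i(\Pi_\lambda,\pi_\nu)$ depends only on $\operatorname{sgn}(\lambda,\nu)$ throughout $C(\xi)\times C(\eta)$.*

Kobayashi's theorem is contained in the case $d=0$, $i=0$, $\nu=\eta$, $\lambda$ nonsingular. Theorem B also gives a vanishing criterion: if $\Pi_\lambda$ or $\pi_\nu$ vanishes at one point of a signature class, then all Ext groups vanish on that class.

### 1.3. Arbitrary reductive pairs

Now let $\mathbf G$ be any connected reductive group, with weight lattice $\Lambda$. Let $\mathbf H$ be any reductive subgroup, and $(G,H)$ a real form of the pair. Infinitesimal characters and regularity have their usual meaning.

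For regular $\xi$, define $C(\xi)\subset\xi+\Lambda$ by (1), using the coroots of $\mathbf G$. Let $F_\mu$ be the irreducible $\mathbf G$-module with extremal weight $\mu$, and let $T_\xi^\lambda=\operatorname{pr}_\lambda(-\otimes F_{\lambda-\xi})$ be the translation functor. For $\Pi\in\mathcal M(G)$ with regular generalized infinitesimal character $\xi$, put $\Pi_\lambda=T_\xi^\lambda\Pi$. We consider two multiplicity functions.

* **Periods:** $\lambda\mapsto m^i(\Pi_\lambda,\mathbb C)$ on $C(\xi)$. Put $\mathbf X=\mathbf G/\mathbf H$.
* **Branching:** $(\lambda,\nu)\mapsto m^i(\Pi_\lambda,\pi_\nu)$ on $C(\xi)\times C(\eta)$. Here $\mathbf H$ is connected and $\pi\in\mathcal M(H)$ has regular generalized infinitesimal character $\eta$. Put $\mathbf X=(\mathbf G\times\mathbf H)/\Delta\mathbf H$.

A *cell* in a lattice is the intersection of a rational polyhedron with a coset of a finite-index sublattice. We transport this notion from $\Lambda$ to $\xi+\Lambda$. A function is *piecewise quasi-polynomial* if its domain is a finite disjoint union of cells, on each of which it is a polynomial or identically $\infty$.

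**Theorem C.** *In both cases, for every such pair and all such representations, the function $m^0$ is piecewise quasi-polynomial.*

No sphericity, unitarity, discrete decomposability or finiteness of multiplicities is assumed. So finitely many fences and congruence conditions govern every such branching problem.

**Theorem D.** *Suppose $\mathbf X$ is spherical. Then the parameter set has a finite partition into cells on which all the functions $m^i$ are constant. The partition depends only on $\mathbf G$, $\mathbf H$ and the base infinitesimal characters. Conversely, if $\mathbf X$ is not spherical, then $m^0$ is unbounded on the family through the trivial representation, so no such partition exists.*

In particular, stability holds for all reductive symmetric spaces. Theorems C and D do not identify the cells explicitly.

## 2. Reduction to algebraic modules

Let $\mathbf H\subset\mathbf G$ be reductive groups, possibly disconnected. Let $K\to\mathbf H$ be a homomorphism with finite kernel from a compact Lie group. We use Zuckerman functors [KV] to replace $(\mathfrak g,K)$-modules by $(\mathfrak g,\mathbf H)$-modules. Kitagawa [Ki2] uses the same device to prove boundedness results in branching problems.

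For a $(\mathfrak g,K)$-module $V$, regard $V\otimes\mathbb C[\mathbf H]$ as a space of $V$-valued functions. Let $\mathbf H$ act by right translation, and define commuting actions of $\mathfrak g$ and $\mathfrak h$ by
$$(Xf)(h)=(\operatorname{Ad}(h)X)f(h),\qquad (Y*f)(h)=Yf(h)-\tfrac{d}{dt}\big|_{0}f(e^{tY}h).\tag{2}$$
Let $\Gamma V$ consist of the $f$ with $\mathfrak h*f=0$ and $f(kh)=kf(h)$ for $k\in K$. Then $\Gamma$ is right adjoint to the forgetful functor from $(\mathfrak g,\mathbf H)$-modules to $(\mathfrak g,K)$-modules. Let $\Gamma^i$ be its derived functors.

**Lemma 1.** *There are natural isomorphisms $(\Gamma^iV)^{\mathbf H}\cong H^i(\mathfrak h,K;V)$ and $\Gamma^i(V\otimes F)\cong\Gamma^iV\otimes F$, for any finite-dimensional $\mathbf G$-module $F$. An element $z\in U(\mathfrak g)^{\mathbf G}$ acts on $\Gamma^iV$ by $\Gamma^i(z)$. Consequently $\Gamma^i$ commutes with all the translation functors of §1.*

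*Proof.* Take $i=0$. The first isomorphism is evaluation at $1$, the second follows by adjunction, and the assertion about $z$ follows from (2).

Now apply these to an injective resolution of $V$. Taking $\mathbf H$-invariants is exact. Restriction to $(\mathfrak h,K)$ and tensoring with $F$ are exact, and they preserve injectives because they have exact left adjoints. Finally, the action of $z$ on the resolution lifts its action on $V$. ∎

## 3. Proof of Theorem A for $d=0$

We have $\Theta_aV(\Pi,\pi)=V(\Theta_a\Pi,\pi)$ and $\Theta'_bV(\Pi,\pi)=V(\Pi,\Theta_b'\pi)$. We prove the theorem for the groups $H^i(\mathfrak s,K;V\otimes\mathbb C_\psi)$, where $V$ is *any* $(\mathfrak o(N)\oplus\mathfrak o(n),K)$-module with generalized infinitesimal character $(\lambda,\nu)$. This generality is needed in §4.

Let $N=n+1$, and let $\mathbf H=O(n,\mathbb C)$ be embedded diagonally. Use an orthonormal basis $f_0,\dots,f_n$ of $F$ with $f_0\perp F'$. Put $E=\Gamma^iV$ and
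$$A=E^{\mathbf H},\qquad B=(E\otimes F')^{\mathbf H},\qquad D=(E\otimes F)^{\mathbf H}=A\oplus B.$$
The operator $x$ of the first factor acts on $D$, and the operator $x'$ of the second factor acts on $B$. Each is annihilated by a nonzero polynomial. By Lemma 1, the three cohomology groups to be compared are $A$, the generalized $a$-eigenspace of $x$ in $D$, and the generalized $b$-eigenspace of $x'$ in $B$.

**Step 1: the $B$-block of $x$.** Write $x=\begin{pmatrix}*&\beta\\ *&z\end{pmatrix}$ on $A\oplus B$. Let $X'_{ij}$ denote the action of the second factor on $E$. Vectors of $B$ are killed by $(X_{ij}+X'_{ij})\otimes1+1\otimes X_{ij}$ for $1\le i<j\le n$. Summing over these indices, we get on $B$
$$z+x'=\tfrac n2+\tfrac{n-1}2-\sum(X_{ij}+X'_{ij})\otimes X_{ij}=n-\tfrac12+\sum1\otimes X_{ij}^2=\tfrac12.\tag{3}$$
So the generalized $b$-eigenspace of $x'$ is the generalized $a$-eigenspace of $z$.

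**Step 2: two universal identities.** Let $P(u)\in Z_{n+1}[u]$ and $Q(u)\in Z_n[u]$ be the monic polynomials whose Harish-Chandra images are
$$p_\lambda(u)\qquad\text{and}\qquad q_\nu(u)=(-1)^np'_\nu(\tfrac12-u).$$
Regard $x$ as a matrix over $U(\mathfrak o(n+1))$, an algebra containing $Z_n$. We claim that
$$P(x)=0,\qquad P(u)\sum_{j\ge0}(x^j)_{00}\,u^{-j-1}=Q(u).\tag{4}$$
The first is the characteristic identity of Bracken and Green [BrG]. The second is a generating-function form of the scalar identity of [K1, Theorems 3.2 and 3.3]. We include short proofs.

The first identity holds on each irreducible finite-dimensional representation of $SO(n+1)$, since there $x$ is semisimple with eigenvalues among the roots of $p_\lambda$. These representations separate the elements of the enveloping algebra.

For the second we use Cooper's theorem [C] that $U(\mathfrak o(n+1))^{O(n)}$ is generated by $Z_{n+1}$ and $Z_n$. To check this form of it, write $X\in\mathfrak o(n+1)$ as $(Y,v)\in\mathfrak o(n)\oplus\mathbb C^n$. By classical invariant theory, the $O(n)$-invariant polynomials are generated by $\operatorname{tr}Y^j$ and $v^tY^jv$. The formula
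$$\det(u-X)=\det(u-Y)\big(u+v^t(u-Y)^{-1}v\big)$$
expresses these through the coefficients of the two characteristic polynomials. Induction on the filtration degree gives the assertion.

Each coefficient of the difference of the two sides in the second identity is therefore the image of an element of $Z_{n+1}\otimes Z_n$, that is, of a polynomial in $(\lambda,\nu)$. It suffices to show that this polynomial vanishes on a Zariski-dense set.

Take irreducible finite-dimensional representations $L$ of $SO(n+1)$ and $L'$ of $SO(n)$ whose infinitesimal characters satisfy $\lambda_1>\nu_1>\lambda_2>\cdots>0$, with all gaps larger than $2$. Form $A,B,D$ from $L\boxtimes L'^*$, using $\mathfrak h$-invariants. By the classical branching law, $\dim A=1$, and each irreducible summand of $L\otimes F$ contains $L'$ once. Likewise each summand of $L'\otimes F'$ occurs once in $L$.

Thus $\det(u-x|_D)=p_\lambda(u)$, and (3) gives $\det(u-z)=q_\nu(u)$. By Cramer's rule, the $A$-entry of $(u-x)^{-1}$ is $q_\nu(u)/p_\lambda(u)$. This proves (4).

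**Step 3: two exact sequences.** Return to $E=\Gamma^iV$. By (4), $S(u)=P(u)(u-x)^{-1}$ is a polynomial with coefficients in $\operatorname{End}(D)$, and its $A$-to-$A$ block is $Q(u)$. Let $s(u)$ be its $A$-to-$B$ block. The first column of $(u-x)S(u)=P(u)$ gives the following identity on $D[u]$:
$$(u-x)\begin{pmatrix}Q(u)&0\\ s(u)&1\end{pmatrix}=\begin{pmatrix}P(u)&-\beta\\0&u-z\end{pmatrix}.\tag{5}$$
All three maps are injective, because $u-x$, $u-z$, $P$ and $Q$ are monic. Let $J$ be the cokernel of (5). The factorization on the left and the triangular form on the right give natural exact sequences of $\mathbb C[u]$-modules
$$0\to A[u]/Q\to J\to D\to0,\qquad 0\to A[u]/P\to J\to B\to0.\tag{6}$$
Here $u$ acts by $x$ on $D$ and by $z$ on $B$.

The actions of $Z_n$ on $A$ through the two factors agree, because $A$ is $\mathfrak h$-invariant and the antipode fixes $Z_n$ pointwise. Hence the coefficients of $P$ and $Q$ act on $A$ through a local Artinian algebra, in whose residue field they become those of $p_\lambda$ and $q_\nu$.

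By Hensel's lemma, $P$ has a monic factor lifting $(u-a)^k$ and coprime to the complementary factor. So the $(u-a)$-primary part of $A[u]/P$ is naturally $A^{\oplus k}$. Likewise that of $A[u]/Q$ is $A^{\oplus l}$. The primary parts of (6) are therefore
$$0\to A^{\oplus l}\to J_a\to D_a\to0,\qquad 0\to A^{\oplus k}\to J_a\to B_a\to0.$$
Comparing dimensions proves the formula. If $l=0$, then $B_a=0$, so $D_a\cong A^{\oplus k}$. If $k=0$, then $D_a=0$, so $B_a\cong A^{\oplus l}$. ∎

## 4. Proof of Theorem A for $d>0$

We use an algebraic version of the reduction to codimension one in [GGP, JSZ].

Let $\widetilde F=F\oplus\mathbb Ce'$, with $e'\perp F$ and $e+e'$ isotropic. Let $\mathfrak p\subset\mathfrak o(N+1)$ be the stabilizer of the isotropic space $Y=I\oplus\mathbb C(e+e')$. Its Levi quotient is $\mathfrak{gl}(Y)\oplus\mathfrak o(n)$. Put
$$\mathfrak r=\mathfrak p\cap\mathfrak o(N)=\{Z\in\mathfrak o(N): ZI\subset I,\ Ze\in I\}.$$
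Both $\mathfrak o(N)/\mathfrak r$ and $\mathfrak o(N+1)/\mathfrak p$ have dimension $(d+1)n+d(d+1)/2$. Hence
$$\mathfrak o(N)+\mathfrak p=\mathfrak o(N+1).\tag{7}$$

In the basis $v_1,\dots,v_d,e+e'$ of $Y$, the image of $\mathfrak r$ in $\mathfrak{gl}(Y)$ is the algebra $\mathfrak m$ of matrices with last row zero. The subalgebra $\mathfrak s\subset\mathfrak r$ is the inverse image of the strictly upper triangular algebra $\mathfrak u$, and $\psi$ factors through $\mathfrak u$.

**Lemma 2.** *For each infinitesimal character of $\mathfrak{gl}(Y)$ there is a module $\mathcal W$ with that character such that $\mathcal W|_{\mathfrak m}\cong U(\mathfrak m)\otimes_{U(\mathfrak u)}\mathbb C_{-\psi}$.*

*Proof.* The module is Kostant's Whittaker module [Ko2]. Filter $\mathcal Q=U(\mathfrak{gl}(Y))\otimes_{U(\mathfrak u)}\mathbb C_{-\psi}$ by $\deg E_{ij}=i-j+1$. Then $\operatorname{gr}\mathcal Q=\mathbb C[E_{ij}:i\ge j]$.

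The symbols of the standard generators of the centre $Z(\mathfrak{gl}(Y))$ are the coefficients of the characteristic polynomial of $(E_{ij})$, with superdiagonal entries set to $-c_j$ and higher entries set to zero. The coefficient of degree $j$ contains $E_{d+1,d+2-j}$ linearly, with a nonzero constant factor. Every other last-row variable in it has smaller degree.

So these coefficients can replace the last row as polynomial generators. Therefore
$$\mathcal Q\cong(U(\mathfrak m)\otimes_{U(\mathfrak u)}\mathbb C_{-\psi})\otimes Z(\mathfrak{gl}(Y)).$$
Specializing the centre gives $\mathcal W$. ∎

Let $\mathfrak p$ act on $\mathcal W$ through $\mathfrak{gl}(Y)$ and on $V$ through $\mathfrak o(n)$. Define
$$\widetilde V=\operatorname{Hom}_{U(\mathfrak p)}\big(U(\mathfrak o(N+1)),\operatorname{Hom}_{\mathbb C}(\mathcal W,V)\big)_{K\text{-finite}}.$$
With the remaining action of $\mathfrak o(N)$ on $V$, this is an $(\mathfrak o(N+1)\oplus\mathfrak o(N),K)$-module.

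By (7) and the Poincaré–Birkhoff–Witt theorem, its restriction to the diagonal $\mathfrak o(N)$ is coinduced from the $\mathfrak r$-module $\operatorname{Hom}(\mathcal W,V)$. By Lemma 2, $\mathcal W|_{\mathfrak r}$ is induced from the $\mathfrak s$-module $\mathbb C_{-\psi}$. So $\operatorname{Hom}(\mathcal W,V)$ is in turn coinduced from the $\mathfrak s$-module $V\otimes\mathbb C_\psi$. Shapiro's lemma gives, naturally in $V$,
$$H^i(\mathfrak o(N),K;\widetilde V)\cong H^i(\mathfrak s,K;V\otimes\mathbb C_\psi).\tag{8}$$

The centre acts on a parabolically coinduced module through the Harish-Chandra homomorphism to the centre for the Levi quotient [KV, Chapter V]. Thus $\widetilde V$ has generalized infinitesimal character $((\sigma,\nu),\lambda)$, where $\sigma\in\mathbb C^{d+1}$ can be prescribed by the choice of $\mathcal W$. Choose it with $\frac12\pm\sigma_j\ne b$ for all $j$. Since $N+1\equiv n\pmod 2$, we have $\kappa_{(\sigma,\nu)}(b)=\kappa'_\nu(b)$.

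By the tensor identity, the flag $Y\subset Y^\perp\subset\widetilde F$ filters $\widetilde V\otimes\widetilde F$. The three layers are coinduced from $\operatorname{Hom}(\mathcal W,V)$ tensored with $Y$, $F'$ and $Y^*$. The operator $x$ for $\mathfrak o(N+1)$ preserves this filtration.

On the outer layers its eigenvalues lie among the $\frac12\pm\sigma_j$. On the middle layer it is induced by $x'$ on $V\otimes F'$, since the contributions of $\mathfrak{gl}(Y)$ to the two Casimir terms cancel. Hence
$$\Theta_b^{\mathfrak o(N+1)}\widetilde V\cong\widetilde{\Theta'_bV}.$$
Also $\Theta_a^{\mathfrak o(N)}\widetilde V\cong\widetilde{\Theta_aV}$, directly from the definition. The statement proved in §3 is symmetric in the two factors. Applying it to $\widetilde V$ and using (8) proves Theorem A. ∎

## 5. Proof of Theorem B

Call a step $\lambda\to\lambda+\varepsilon e_i$ *simple* if $\kappa_\lambda(\varepsilon\lambda_i+\frac12)=1$. Equivalently, $\varepsilon e_i$ is the only weight $\tau$ of $F$ with $\lambda+\tau\in W(\lambda+\varepsilon e_i)$.

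**Lemma 3.** *Let $(\lambda,\nu)\in C(\xi)\times C(\eta)$ have the signature of $(\xi,\eta)$. Then one can pass from $(\xi,\eta)$ to $(\lambda,\nu)$ by simple steps, each of which moves a nonzero coordinate and preserves the signature.*

*Likewise, for nonsingular $\xi$, every $\lambda\in C(\xi)$ is reached from $\xi$ by simple steps in $C(\xi)$. If $\lambda$ is nonsingular, all the intermediate weights can be taken nonsingular.*

*Proof.* Divide the coordinates into classes according to the images of $\xi_i$ and $\eta_j+\frac12$ in $(\mathbb C/\mathbb Z)/\pm1$. The chamber and signature conditions do not couple different classes, so we treat one class at a time.

After changing signs of coordinates, all the numbers $\xi_i$ and $\eta_j+\frac12$ in the class are congruent to a single $\gamma$ modulo $\mathbb Z$. If $2\gamma\in\mathbb Z$, we also arrange that the $\xi_i$ and $\eta_j$ are nonnegative.

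List the initial coordinates as $z_1\ge\dots\ge z_m$, comparing real parts. The chamber and signature conditions say that the target coordinates satisfy $z_1'\ge\dots\ge z'_m$, with $z'_m\ge0$ if $2\gamma\in\mathbb Z$. Coordinates from different groups are never equal. A coordinate that has to move belongs to a nonsingular weight. So initially it differs from its neighbours, and it is positive if $2\gamma\in\mathbb Z$.

First, for $t=m,\dots,1$, lower each $z_t>z'_t$ to $z_t'$ by unit steps. Then, for $t=1,\dots,m$, raise each $z_t<z_t'$ to $z'_t$.

While coordinate $t$ is lowered, its upper neighbour is $z_{t-1}>z_t$ and its lower neighbour is at most $z'_{t+1}\le z_t'$. While it is raised, its upper neighbour is $z'_{t-1}\ge z'_t$ and its lower neighbour is at most $z_{t+1}<z_t$. So the list stays weakly decreasing, and before each step the moving coordinate differs from all the others.

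If $2\gamma\in\mathbb Z$, the moving coordinate is positive before each step and nonnegative after it. If $2\gamma\notin\mathbb Z$, it is not in $\frac12\mathbb Z$, and it is not the negative of another coordinate of the same weight. In both cases the step is simple and starts at a nonzero coordinate.

For the last two assertions, omit $\eta$. If the inequalities for the target list are strict, they stay strict throughout. ∎

For nonsingular $\xi$ and $\lambda\in C(\xi)$, define $\Pi_\lambda$ by applying the functors $\Theta$ along a chain of simple steps from $\xi$ to $\lambda$.

**Lemma 4.** *Up to isomorphism, $\Pi_\lambda$ is independent of the chain.*

*Proof.* For each $w\in W$, the composite functor sends the Verma module with $\rho$-shifted parameter $w\xi$ to the one with parameter $w\lambda$. This follows from the definition of a simple step. Projective functors that agree on the Grothendieck group of category $\mathcal O$ are isomorphic [BG, §3.4]. So two chains, of lengths $m$ and $m'$, give isomorphic functors on $\mathfrak o(N)$-modules. For $N\le2$ this is immediate.

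It remains to make the isomorphism equivariant. Let $\overline U$ be the quotient of $U(\mathfrak o(N))$ by a power of the maximal ideal of $\xi$ that kills $\Pi$. Evaluate the isomorphism on the module $\overline U$. This shows that it is given by an $SO(N)$-invariant element
$$\varphi\in\overline U\otimes\operatorname{Hom}(F^{\otimes m},F^{\otimes m'}),$$
which is an isomorphism between the images of two $O(N)$-invariant idempotents.

If $N$ is odd, then $-1\in O(N)$ fixes $\varphi$, because $m\equiv m'\pmod2$.

If $N$ is even, two distinct characters of the full centre lie over $\xi$, because no $\xi_i$ vanishes. So $\overline U=\overline U_+\times\overline U_-$, and a reflection $g\in O(N)$ exchanges the factors. Replace $\varphi$ by $\varphi_++g\varphi_+$, which is again an isomorphism.

In both cases $\varphi$ is now $O(N)$-invariant, so it gives an isomorphism in $\mathcal M(G)$. ∎

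By definition, adjacent members of a reduced coherent family in [K1] are related by the functors $\Theta$. By Lemmas 3 and 4, such a family agrees with ours at nonsingular parameters.

*Proof of Theorem B.* Follow the chain of Lemma 3. Consider a step $\lambda\to\lambda+\varepsilon e_i$, with current second weight $\nu$. In Theorem A we have $a=\varepsilon\lambda_i+\frac12$, $k=1$ and $b=-\varepsilon\lambda_i\ne0$.

If $l\neq0$, then $b=\delta\nu_j+\frac12$ for some $j$ and $\delta=\pm1$. The step would then change $\varepsilon\lambda_i+\delta\nu_j$ from $-\frac12$ to $\frac12$, and so would change the signature. Thus $l=0$, and Theorem A gives an isomorphism of Ext groups. Steps in $\nu$ are symmetric. This proves the first assertion.

For the second, it suffices to show that every signature in $C(\xi)\times C(\eta)$ occurs at a pair of nonsingular weights. By Lemma 4, that pair can then serve as the base point. Given $(\lambda,\nu)$, list each class as $z_1\ge\dots\ge z_m$, breaking ties according to $\xi$ and $\eta$. Replacing $z_t$ by $z_t+m+1-t$ gives the required pair. ∎

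## 6. Translation families as graded modules

We now use the setting of §1.3, with $W$ the Weyl group of $\mathbf G$. Suppose that $\lambda,\lambda'\in C(\xi)$ and that every coroot vanishing on $\lambda$ vanishes on $\lambda'$. We use two standard facts.

* **(T1)** The only weight $\tau$ of $F_{\lambda'-\lambda}$ with $\lambda+\tau\in W\lambda'$ is $\lambda'-\lambda$ [Hu, §7.5].
* **(T2)** $T_\lambda^{\lambda'}T_\xi^\lambda\cong T_\xi^{\lambda'}$. This follows from (T1) and [BG] as in Lemma 4. Since $\mathbf G$ is connected, the isomorphism respects compatible $\mathbf H$-actions.

Finite unions of cells form a Boolean algebra. Hence piecewise quasi-polynomial functions can be added, shifted, and glued along a finite cover by cells.

**Lemma 5.** *Let $M$ be a finitely generated $\Lambda$-graded module over a finitely generated commutative $\Lambda$-graded $\mathbb C$-algebra. Then $\mu\mapsto\dim M_\mu$ is piecewise quasi-polynomial, and its support is a finite union of cells.*

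*Proof.* Present $M$ over a polynomial ring with homogeneous variables. The standard monomials for a Gröbner basis form a homogeneous basis of $M$. They split into finitely many disjoint sets, each consisting of a fixed monomial times all monomials in some subset of the variables (a Stanley decomposition). So $\dim M_\mu$ is a finite sum of shifts of functions
$$\mu\longmapsto\#\Big\{(t_j)\in\mathbb N^p:\ \sum t_j\delta_j=\mu\Big\},\qquad\delta_j\in\Lambda.$$

The support of such a function is a finitely generated monoid. It is a finite union of cells, by quantifier elimination in Presburger arithmetic; see [Wo]. If the $\delta_j$ satisfy a nontrivial relation with nonnegative coefficients, the function is $\infty$ on its support. Otherwise it is a vector partition function, and these are piecewise quasi-polynomial [St]. ∎

**Proposition 6.** *Let $E$ be a finitely generated $(\mathfrak g,\mathbf H)$-module with regular generalized infinitesimal character $\xi$. Then $\lambda\mapsto\dim(T_\xi^\lambda E)^{\mathbf H}$ is piecewise quasi-polynomial on $C(\xi)$, and its support is a finite union of cells.*

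*Proof.* Fix a set $\Sigma$ of coroots that are positive integral on $\xi$. The weights in $C(\xi)$ that are singular exactly on $\Sigma$ are defined by $\langle\lambda,\alpha^\vee\rangle=0$ on $\Sigma$ and $\langle\lambda,\alpha^\vee\rangle\ge1$ on the other positive integral coroots. By Gordan's lemma, this set is a finite union of translates of the monoid defined by the corresponding homogeneous conditions.

Cut that monoid by the closed Weyl chambers. This covers $C(\xi)$ by finitely many cells $\lambda_0+S$. Here $S$ is a finitely generated monoid in one closed Weyl chamber, and every coroot vanishing on $\lambda_0$ vanishes on $S$. It suffices to treat one such cell.

The module $E_0=T_\xi^{\lambda_0}E$ is finitely generated. Under the Cartan product,
$$R=\bigoplus_{\mu\in S}F_\mu$$
is a finitely generated commutative algebra with a $\mathbf G$-action. Let $\mathcal J_\mu\subset E_0\otimes F_\mu$ be the sum of all primary components other than that of $\lambda_0+\mu$.

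We claim that $\mathcal J=\bigoplus\mathcal J_\mu$ is an $R$-submodule of $E_0\otimes R$. By Kostant's theorem, every infinitesimal character in $\mathcal J_\mu\otimes F_{\mu'}$ has the form $\lambda_0+\tau+\tau'$, where $\tau\neq\mu$ is a weight of $F_\mu$ and $\tau'$ is a weight of $F_{\mu'}$. Since $\mu,\mu'$ lie in one chamber, $\tau+\tau'$ is a weight of $F_{\mu+\mu'}$ different from $\mu+\mu'$. By (T1), this character differs from that of $\lambda_0+\mu+\mu'$. Multiplication is $\mathfrak g$-linear, so the claim follows.

By (T2), the quotient is
$$\mathcal N=(E_0\otimes R)/\mathcal J\cong\bigoplus_{\mu\in S}T_\xi^{\lambda_0+\mu}E.$$
It carries compatible actions of $R$, $\mathfrak g$ and $\mathbf H$. Choose a finite-dimensional $\mathbf H$-stable generating subspace $E_1\subset E_0$, and filter $\mathcal N$ by the subspaces $R\cdot U_j(\mathfrak g)E_1$. This filtration is exhaustive, graded and $\mathbf H$-stable.

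Since $[\mathfrak g,R]\subset R$, the module $\operatorname{gr}\mathcal N$ is finitely generated over the commutative algebra $R\otimes \operatorname{Sym}(\mathfrak g)$. Because $\mathbf H$ is reductive, $(\operatorname{gr}\mathcal N)^{\mathbf H}$ is a finitely generated module over the finitely generated algebra $(R\otimes \operatorname{Sym}(\mathfrak g))^{\mathbf H}$. By complete reducibility, its part of $\Lambda$-degree $\mu$ has dimension $\dim(T_\xi^{\lambda_0+\mu}E)^{\mathbf H}$. Now apply Lemma 5. ∎

## 7. Proofs of Theorems C and D

In the period case, put $V=V(\Pi,\mathbb C)$ and let $M$ be the Harish-Chandra module of $\Pi$.

In the branching case, replace $(\mathbf G,\mathbf H)$ by $(\mathbf G\times\mathbf H,\Delta\mathbf H)$, $\xi$ by $(\xi,-\eta)$, and $\lambda$ by $(\lambda,-\nu)$. Put $V=V(\Pi,\pi)$, and let $M$ be the external tensor product of the Harish-Chandra modules of $\Pi$ and $\pi^\vee$.

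In both cases $M$ has generalized infinitesimal character $\xi$. By density of Harish-Chandra modules, matrix coefficients give a $\mathfrak g$-linear injection $V\hookrightarrow M^*$. By Lemma 1, the functions to be studied are
$$m^i(\lambda)=\dim H^i(\mathfrak h,K;T_{-\xi}^{-\lambda}V)=\dim\big(T_{-\xi}^{-\lambda}\Gamma^iV\big)^{\mathbf H}.\tag{9}$$

We use Beilinson–Bernstein localization [BB] on the flag variety $\mathcal B$. For a dominant twist, taking global sections is exact and sends a simple module to a simple module or zero. For a regular dominant twist it is an equivalence. These statements also hold equivariantly. Harish-Chandra modules correspond to holonomic modules.

The next lemma is a known finiteness property of Bernstein–Zuckerman functors; compare [Ki2].

**Lemma 7.** *Give $M\otimes\mathbb C[\mathbf H]$ the actions (2). Its space of coinvariants for $\mathfrak h*$ is a $\mathfrak g$-module of finite length.*

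*Proof.* The module $M$ has finite length over $\mathfrak g$. By right exactness we may assume that it is simple. Then it is the space of global sections of a holonomic $\mathcal D$-module $\mathscr M$ with regular dominant twist.

Let $\alpha,p:\mathbf H\times\mathcal B\to\mathcal B$ be the action and the projection. The global sections of $\alpha^*\mathscr M$ are $M\otimes\mathbb C[\mathbf H]$. The action of $\mathfrak g$ along $\mathcal B$ is the first action in (2). The right-invariant vector fields on $\mathbf H$ act, up to sign, by $*$.

These vector fields trivialize the relative tangent bundle of the affine map $p$, and they preserve an invariant volume form. So the sheaf of $\mathfrak h*$-coinvariants is the zeroth $\mathcal D$-module direct image of $\alpha^*\mathscr M$ under $p$. It is holonomic [HTT, §3.2], hence of finite length. Taking global sections proves the lemma. ∎

*Proof of Theorem C.* Let $\int:\mathbb C[\mathbf H]\to\mathbb C$ be the invariant projection onto the constants. Pair $\Gamma V$ with $M\otimes\mathbb C[\mathbf H]$ by
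$$(\varphi,f)=\int\langle\varphi(h),f(h)\rangle.$$
This pairing is $(\mathfrak g,\mathbf H)$-invariant. It vanishes when $f=Y*f'$, because $Y*\varphi=0$ and $\int$ is left invariant. No nonzero $\varphi$ pairs to zero with every $f$, because $V\hookrightarrow M^*$ and the form $\int f_1f_2$ on $\mathbb C[\mathbf H]$ is nondegenerate.

Put
$$E=(M\otimes\mathbb C[\mathbf H])/(\Gamma V)^\perp.$$
Then $E$ and $\Gamma V$ are paired nondegenerately. The derivative of the $\mathbf H$-action agrees with the action of $\mathfrak h\subset\mathfrak g$ on $\Gamma V$, and hence also on $E$. So $E$ is a $(\mathfrak g,\mathbf H)$-module with generalized infinitesimal character $\xi$. By Lemma 7 it is finitely generated.

The pairing stays nondegenerate after tensoring with dual finite-dimensional modules, taking corresponding primary components, and taking $\mathbf H$-invariants. Spaces in nondegenerate pairing have the same dimension in $\mathbb N\cup\{\infty\}$. Thus (9) gives
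$$m^0(\lambda)=\dim(T_\xi^\lambda E)^{\mathbf H},$$
and Proposition 6 finishes the proof. ∎

*Proof of Theorem D.* Suppose that $\mathbf X=\mathbf G/\mathbf H$ is spherical. Then $\mathbf H$ has finitely many orbits on $\mathcal B$ [Br]. By [BB], there are finitely many simple $(\mathfrak g,\mathbf H)$-modules $L_1,\dots,L_t$ with infinitesimal character $-\xi$. Moreover, every finitely generated $(\mathfrak g,\mathbf H)$-module with that generalized character has finite length.

Under localization, translation from $-\xi$ within its closed chamber is tensoring with a line bundle. So each $T_{-\xi}^{-\lambda}L_j$ is simple or zero.

Every simple $(\mathfrak g,\mathbf H)$-module $L$ has $\dim L^{\mathbf H}\le1$. Indeed, $L^{\mathbf H}=\operatorname{Hom}_{\mathfrak g,\mathbf H}(\mathcal P,L)$ for the projective module $\mathcal P=U(\mathfrak g)/U(\mathfrak g)\mathfrak h$. So it is zero or simple over $\operatorname{End}(\mathcal P)$, the algebra of invariant differential operators on $\mathbf X$. That algebra has countable dimension. It is commutative, because it acts faithfully on the multiplicity-free $\mathbf G$-module $\mathbb C[\mathbf X]$. Its simple modules are therefore one-dimensional.

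By Proposition 6, the function $\lambda\mapsto\dim(T_{-\xi}^{-\lambda}L_j)^{\mathbf H}$ is thus the indicator function of a finite union of cells $R_j$. These sets depend only on $\mathbf G$, $\mathbf H$ and $\xi$.

The module $\Gamma^iV$ is the directed union of its finite-length submodules. Let $c_j^i\in\mathbb N\cup\{\infty\}$ be the supremum of the multiplicities of $L_j$ in them. Translation and $\mathbf H$-invariants are exact and commute with directed unions. So (9) becomes
$$m^i(\lambda)=\sum_{j=1}^tc_j^i\,\mathbf 1_{R_j}(\lambda).$$
Any finite partition into cells that refines the sets $R_j$ has the required property.

Conversely, suppose that the affine variety $\mathbf X$ is not spherical. By [VK], $\mathbb C[\mathbf X]$ contains two linearly independent highest weight vectors $f,g$ of the same weight $\mu$. Since $\mathbf X$ is irreducible, the products $f^jg^{q-j}$ for $0\le j\le q$ are linearly independent. Hence $\dim\operatorname{Hom}_H(F_{q\mu},\mathbb C)\ge q+1$. The modules $F_{q\mu}$ belong to the family through the trivial representation, so $m^0$ is unbounded on that family. ∎

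## References

[BB] A. Beilinson, J. Bernstein, *Localisation de $\mathfrak g$-modules*, C. R. Acad. Sci. Paris 292 (1981).

[BG] J. Bernstein, S. Gelfand, *Tensor products of finite and infinite dimensional representations of semisimple Lie algebras*, Compositio Math. 41 (1980).

[Br] M. Brion, *Quelques propriétés des espaces homogènes sphériques*, Manuscripta Math. 55 (1986).

[BrG] A. J. Bracken, H. S. Green, *Vector operators and a polynomial identity for $SO(n)$*, J. Math. Phys. 12 (1971).

[C] A. Cooper, *The classifying ring of groups whose classifying ring is commutative*, thesis, MIT, 1975.

[GGP] W. T. Gan, B. Gross, D. Prasad, *Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups*, Astérisque 346 (2012).

[HKS] M. Harris, T. Kobayashi, B. Speh, *Translation functors, branching problems, and applications to the restriction of coherent cohomology of Shimura varieties*, arXiv:2509.17007.

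[HTT] R. Hotta, K. Takeuchi, T. Tanisaki, *D-Modules, Perverse Sheaves, and Representation Theory*, Birkhäuser, 2008.

[Hu] J. Humphreys, *Representations of Semisimple Lie Algebras in the BGG Category $\mathcal O$*, AMS, 2008.

[K1] T. Kobayashi, *Stability of branching multiplicities for orthogonal Gelfand pairs*, arXiv:2604.22262.

[K2] T. Kobayashi, *Stability of multiplicities in symmetry breaking: the $\mathfrak{sl}_2$ case*, arXiv:2604.25242.

[Ki1] M. Kitagawa, *Stability of branching laws for highest weight modules*, arXiv:1307.0606.

[Ki2] M. Kitagawa, *Family of $\mathscr D$-modules and representations with a boundedness property*, arXiv:2109.05556.

[KO] T. Kobayashi, T. Oshima, *Finite multiplicity theorems for induction and restriction*, Adv. Math. 248 (2013).

[Ko1] B. Kostant, *On the tensor product of a finite and an infinite dimensional representation*, J. Funct. Anal. 20 (1975).

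[Ko2] B. Kostant, *On Whittaker vectors and representation theory*, Invent. Math. 48 (1978).

[KS] T. Kobayashi, B. Speh, *How does the restriction of representations change under translations? A story for the general linear groups and the unitary groups*, arXiv:2502.08479.

[KV] A. Knapp, D. Vogan, *Cohomological Induction and Unitary Representations*, Princeton, 1995.

[MS] E. Meinrenken, R. Sjamaar, *Singular reduction and quantization*, Topology 38 (1999).

[St] B. Sturmfels, *On vector partition functions*, J. Combin. Theory Ser. A 72 (1995).

[VK] E. Vinberg, B. Kimelfeld, *Homogeneous domains on flag manifolds and spherical subgroups of semisimple Lie groups*, Funct. Anal. Appl. 12 (1978).

[Wo] K. Woods, *Presburger arithmetic, rational generating functions, and quasi-polynomials*, J. Symb. Log. 80 (2015).
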